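\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{remark}\newtheorem{example}{Example}\newtheorem{remark}{Remark}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Finiteness of Feynman graph integrals on $\C^d$]{A Short Proof of the Finiteness of Feynman Graph Integrals on $\C^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of M.~Wang's theorem that holomorphic Feynman graph integrals on $\C^d$ are integrals of smooth forms over compactified Schwinger spaces, and define distributions. In each chart, the coefficients of these forms lie in a family of integrals which is closed under differentiation, and whose members are bounded.
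\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The perturbative expansion of a holomorphic field theory on $\C^d$ attaches an integral to each graph. Every edge carries a holomorphic derivative of the Bochner--Martinelli kernel, and the product is paired with a compactly supported form $\Phi$. These integrals need not converge absolutely. One therefore restricts the heat kernel time, or Schwinger parameter, of each edge to an interval $[\varepsilon,L]$, and asks whether the resulting number $W_\varepsilon^L(\Phi)$ has a limit.

S.~Li \cite{Li} answered this question for $d=1$. One-loop graphs in higher dimensions were treated in \cite{CL,Wil}, and Laman graphs were studied by K.~Budzik, D.~Gaiotto, J.~Kulp, J.~Wu and M.~Yu \cite{BGKWY}. The general case is the main theorem of M.~Wang \cite{W}, which we reprove here.

\begin{theorem}[M.~Wang; see Theorem \ref{extension} and Corollary \ref{finite}]
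The following hold for every decorated graph and every $d\geq1$.
\begin{enumerate}[1.]
\item Integrating out the positions of the vertices gives a form in the Schwinger parameters which extends smoothly to the compactified Schwinger space. The extension depends continuously on $\Phi$. The same is true if one vertex in each connected component is left unintegrated.
\item The limits $W_0^L(\Phi)$ and $W_0^{+\infty}(\Phi)$ exist. Each is the integral of a smooth form over a compactified Schwinger space.
\item Both are distributions in $\Phi$, and $W_0^L\to W_0^{+\infty}$ as $L\to+\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{W} has four stages. Kirchhoff's theorem and formulas involving cuts are used to extend the inverse graph Laplacian and a graph Green's function across the corners. For plane waves $\Phi$, the cycle of integration is then deformed in a complexified space, and a Gaussian integral is evaluated. Fourier analysis gives the result for general $\Phi$. Finally, the Banach--Steinhaus theorem handles $L\to+\infty$. Wang and Williams \cite{WW} carried this method over to topological-holomorphic theories.

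Wang and Yan have given two other approaches, which apply to closed real-analytic K\"ahler manifolds. The first \cite{WY1} constructs Cauchy principal values on the Fulton--MacPherson compactification. The second \cite{WY2} proves convergence of the heat kernel regularization and a smooth extension theorem. Its authors base it on the theory of wonderful compactifications.

Our proof uses none of these tools. In each chart of the compactification, we introduce a family of scalar integrals which contains the coefficients of the form in question. We show that the family is \emph{closed under differentiation} (Lemma \ref{closed}), and that each member is \emph{bounded} (Lemma \ref{bounded}). Hence all derivatives of all members are bounded, which gives smoothness up to the boundary. Each lemma comes down to an integration by parts, antiholomorphic for the first and holomorphic for the second. The limit $L\to+\infty$ is a special case of the same statement, after the substitution $t=s/(1-s)$.

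Several ingredients are borrowed. The variable $y=\bar x/2t$ comes from \cite{BGKWY}, and our polynomial forms are a flat version of the regular expressions of \cite{WY1,WY2}. The charts are Hepp's sectors \cite{H}, and adapting a spanning forest to a sector is standard in renormalization theory. Exchanging factors of $y$ for holomorphic derivatives with bounded coefficients is Li's method \cite{Li}. The wish to treat $w$ and $\bar w$ as independent variables motivates the deformation of cycles in \cite{W}, and Lemma \ref{closed} is an infinitesimal substitute for that step. What we believe to be new is the reduction of the whole theorem to one bound, by closure under differentiation. We do not revisit the results of \cite{W} on anomalies.

\medskip
\noindent\textbf{Conventions}
\begin{enumerate}
\item For $x,y\in\C^d$ we put $x\cdot y=\sum_jx^jy^j$ and $d^dy=dy^1\wedge\cdots\wedge dy^d$.
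\item Complex vector spaces have the complex orientation. Their real dimension is even, so integrating over them introduces no signs.
\item A function is smooth on a manifold with corners if, in each chart, all its derivatives extend continuously to the boundary.
\item $\|\Phi\|_{C^l}$ is the supremum of the derivatives of order at most $l$ of the coefficients of $\Phi$.
\end{enumerate}

\section{Feynman graph integrals on $\C^d$.}

\subsection{Regularized integrals.}

A \textbf{decorated graph} $(\Gamma,n)$ is a finite directed graph with ordered vertex set $\Gamma_0$ and edges $e=1,\dots,m$, together with a multi-index $n_e\in\mathbb{Z}_{\geq0}^d$ for each edge. We assume $m\geq1$, and allow self-loops and several components. Let $V=(\C^d)^{\Gamma_0}$. For $z\in V$ and an edge $e$, put
\[
x_e=z_{\mathrm{head}(e)}-z_{\mathrm{tail}(e)}\in\C^d .
\]
The heat kernel and the regularized propagator are
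\[
H_t=\frac{e^{-|x|^2/2t}}{(2\pi t)^d}\,d^d\bar x,\qquad
\tilde P_{\varepsilon,L}=\int_\varepsilon^L\bar\partial^*H_t\,dt,\qquad
\text{where }\ \bar\partial^*=-2\sum_j\frac{\partial}{\partial x^j}\,\iota_{\partial/\partial\bar x^j}.
\]
As $\varepsilon\to0$ and $L\to+\infty$, the form $\tilde P_{\varepsilon,L}$ tends to the Bochner--Martinelli kernel.

\begin{definition}
For a compactly supported smooth form $\Phi\in\Omega_c^*(V)$ and $0<\varepsilon<L$, let
\begin{equation}\label{defW}
W_\varepsilon^L(\Phi)=(-1)^{m+(d-1)m(m-1)/2}\int_V\prod_{e=1}^m(\partial_x^{n_e}\tilde P_{\varepsilon,L})(x_e)\wedge\Phi .
\end{equation}
We write $W_0^L(\Phi)$ for the limit as $\varepsilon\to0$. The \textbf{Feynman graph integral} $W_0^{+\infty}(\Phi)$ is the joint limit as $\varepsilon\to0$ and $L\to+\infty$.
\end{definition}

\subsection{Forms on Schwinger spaces.}

Give each edge a parameter $t_e>0$, and define functions on $V\times(0,+\infty)^m$ by
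\[
y_e=\frac{\bar x_e}{2t_e},\qquad Q=\sum_ex_e\cdot y_e=\sum_e\frac{|x_e|^2}{2t_e}.
\]
Call the last vertex of each component its root. Let $V\to B$ be the projection which records the positions $b$ of the roots, and let $\int_{V/B}$ denote integration along its fibers.

\begin{definition}
A \textbf{polynomial form} is an element $\Theta$ of the algebra generated over $\C$ by the $t_e$, the $y_e^j$ and their differentials. We put
\[
\omega(\Theta,\Phi)=\int_{V/B}e^{-Q}\,\Theta\wedge\Phi\ \in\ \Omega^*\bigl(B\times(0,+\infty)^m\bigr).
\]
\end{definition}

This form is smooth. It vanishes when $b$ lies outside the projection of the support of $\Phi$.

\begin{proposition}\label{schwinger}
Let $\Theta_\Gamma=\pi^{-dm}\prod_e(-y_e)^{n_e}d^dy_e$. Then
\[
W_\varepsilon^L(\Phi)=\int_{B\times[\varepsilon,L]^m}\omega(\Theta_\Gamma,\Phi).
\]
\end{proposition}

\begin{proof}
For $y=\bar x/2t$ we have $dy^j=(d\bar x^j-\bar x^jdt/t)/2t$. Multiplying out gives
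\[
P_t:=H_t-dt\wedge\bar\partial^*H_t=\pi^{-d}e^{-x\cdot y}d^dy .
\]
Since $y$ is antiholomorphic in $x$, we have $\partial_x^{n_e}P_t=(-y)^{n_e}P_t$. Thus $e^{-Q}\Theta_\Gamma=\prod_e(\partial_x^{n_e}P_{t_e})(x_e)$, which is the integrand used in \cite{W}. Only the term containing every $dt_e$ contributes to the integral. Collecting the factors $-dt_e$ on the left produces the sign in \eqref{defW}, and Fubini's theorem finishes the proof.
\end{proof}

\section{Compactified Schwinger spaces and the proof of finiteness.}

\subsection{Charts on compactified Schwinger spaces.}

We recall the compactification from \cite{W}. For a nonempty set $S$ of edges, let $t_S=(t_e)_{e\in S}$. The real blow up of $[0,+\infty)^m$ along $\{t_S=0\}$ is
\[
\mathrm{Bl}_S=\bigl\{(\rho,\theta,(t_e)_{e\notin S}):\ \rho\geq0,\ \theta\in[0,+\infty)^S,\ |\theta|=1,\ t_e\geq0\bigr\}.
\]
The open orthant $(0,+\infty)^m$ embeds in it by $\rho=|t_S|$ and $\theta=t_S/|t_S|$.

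\begin{definition}
Let $X$ be the closure of $(0,+\infty)^m$ in $\prod_S\mathrm{Bl}_S$, with the smooth structure induced from the product. The \textbf{compactified Schwinger space} $X_L\subset X$ is the closure of $(0,L]^m$.
\end{definition}

The set $X_L$ is closed and bounded, hence compact. Given any ordering of the edges, renumber them $1,\dots,m$ accordingly and put
\begin{equation}\label{sector}
r_i=\frac{t_i}{t_{i+1}}\quad(i<m),\qquad r_m=t_m,\qquad\text{so that}\qquad t_e=r_er_{e+1}\cdots r_m .
\end{equation}

\begin{proposition}\label{charts}
For each ordering, $r$ extends to a diffeomorphism from an open set $U\subset X$ onto $[0,+\infty)^m$. These $m!$ charts cover $X$.
\end{proposition}

\begin{proof}
Let $U$ be the set where, for each $i<m$, the coordinate $\theta_{i+1}$ of $\mathrm{Bl}_{\{i,i+1\}}$ is positive. There $r_i=\theta_i/\theta_{i+1}$ and $r_m=t_m$ are smooth.

Conversely, let $e$ be the largest element of $S$. Then $t_S=t_ev$, where the entries $v_f=r_f\cdots r_{e-1}$ are polynomials in $r$ and $v_e=1$. So $\rho=t_e|v|$ and $\theta=v/|v|$ are smooth on $[0,+\infty)^m$, and we obtain a smooth map $[0,+\infty)^m\to U$. The two maps are inverse to each other on the dense open orthants, hence everywhere.

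Finally, each point of $X$ is the limit of a sequence which satisfies $t_1\leq\dots\leq t_m$ for one fixed ordering. Along this sequence $\theta_{i+1}\geq1/\sqrt2$ in $\mathrm{Bl}_{\{i,i+1\}}$, so the limit lies in the corresponding $U$.
\end{proof}

In particular, $X$ is a manifold with corners whose interior is $(0,+\infty)^m$.

\subsection{Two lemmas on a family of integrals.}\label{family}

Fix one of the charts \eqref{sector}. Go through the edges in increasing order, and keep an edge unless it closes a cycle with those already kept. This produces a spanning forest $\tau$. The positions $b$ of the roots and the vectors $w_f=x_f$, $f\in\tau$, are complex linear coordinates on $V$. Below, the indices $f$ and $g$ always run over $\tau$.

The endpoints of any edge $e$ are joined by a path in $\tau$ which uses only edges $f\leq e$. Hence
\[
x_e=\sum_fa_{ef}w_f,\qquad a_{ef}\in\{0,\pm1\},\qquad a_{ef}=0\ \text{ for }f>e,
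\]
and $a_{ef}=\delta_{ef}$ when $e\in\tau$. Put $\eta_f=y_f=\bar w_f/2t_f$. Then
\begin{equation}\label{poly}
\bar w_f=2t_f\eta_f,\qquad y_e=\sum_fa_{ef}\frac{t_f}{t_e}\,\eta_f,\qquad Q=\sum_{f,g}A_{gf}\,w_g\cdot\eta_f,
\end{equation}
where $A_{gf}=\sum_ea_{eg}a_{ef}\,t_f/t_e$. The ratio $t_f/t_e$ occurs only for $f\leq e$, in which case it equals $r_f\cdots r_{e-1}$. So \emph{all coefficients in \eqref{poly} are polynomials in $r$}.

\begin{example}
For a triangle with $x_3=x_1+x_2$, we have $\tau=\{1,2\}$ and
\[
y_3=r_1r_2\,\eta_1+r_2\,\eta_2,\qquad
A=\begin{pmatrix}1+r_1r_2&r_2\\ r_1r_2&1+r_2\end{pmatrix}.
\]
\end{example}

\begin{definition}
For a polynomial $p(r,\eta)$ and a function $\varphi\in C_c^\infty(V)$, define a smooth function of $(b,r)\in B\times(0,+\infty)^m$ by
\[
I(p,\varphi)=\int p(r,\eta)\,\varphi(b,w)\,e^{-Q}\,d\mu,\qquad d\mu=\prod_ft_f^{-d}\,d\mathrm{vol}(w_f).
\]
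\end{definition}

Derivatives in $b$ and $\bar b$ fall on $\varphi$, so they preserve this family. The first lemma shows that derivatives in $r$ do too. We write $\partial_i$ for $\partial/\partial r_i$.

\begin{lemma}\label{closed}
For $1\leq i\leq m$, we have
\[
\partial_iI(p,\varphi)=I(\partial_ip,\varphi)
+2\sum_{f,j}I\Bigl((\partial_it_f)\,\eta_f^j\,p,\ \frac{\partial\varphi}{\partial\bar w_f^j}\Bigr)
-\sum_{f,g,j}I\bigl((\partial_iA_{gf})\,\eta_f^j\,p,\ w_g^j\varphi\bigr),
\]
where $\partial_ip$ is the derivative of $p$ as a polynomial in $r$ and $\eta$.
\end{lemma}

\begin{proof}
On functions of $(b,w,r)$, consider the complex vector field
\[
Z=\frac{\partial}{\partial r_i}+\sum_f\frac{\partial_it_f}{t_f}\ \bar w_f\cdot\frac{\partial}{\partial\bar w_f}.
\]
Let $F$ be smooth, with $w$-support in a fixed compact set. Integration by parts gives $\int\bar w_f\cdot\partial_{\bar w_f}F\,d\mu=-d\int F\,d\mu$. Differentiating the density of $\mu$ in $r_i$ multiplies it by $-d\sum_f\partial_it_f/t_f$. Together these give
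\[
\partial_i\int F\,d\mu=\int ZF\,d\mu .
\]
Now $Z$ annihilates $b$, $\bar b$, $w_f$ and $\eta_f=\bar w_f/2t_f$. Therefore $Zp=\partial_ip$, and by \eqref{poly},
\[
Z\bar w_f=2(\partial_it_f)\,\eta_f,\qquad ZQ=\sum_{f,g}(\partial_iA_{gf})\,w_g\cdot\eta_f .
\]
Take $F=p\,\varphi\,e^{-Q}$ and apply the product rule.
\end{proof}

\begin{lemma}\label{bounded}
Let $p$ have degree at most $k$ in $\eta$, and let $R>0$. There is a constant $C$, independent of $\varphi$, such that
\[
|I(p,\varphi)|\leq C\|\varphi\|_{C^k}\qquad\text{on }B\times(0,R]^m .
\]
\end{lemma}

\begin{proof}
Let $T=\mathrm{diag}(t_f)$. The matrix $T^{1/2}AT^{-1/2}$ has entries $\sum_ea_{eg}a_{ef}\sqrt{t_gt_f}/t_e$. The edges $e\in\tau$ contribute the identity matrix, and each other edge contributes a positive semidefinite matrix. Hence $\det A\geq1$. Since $A$ is polynomial in $r$, Cramer's rule shows that $A^{-1}$ is bounded on $(0,R]^m$.

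As $\eta$ is antiholomorphic in $w$, we have $\partial Q/\partial w_g^j=\sum_fA_{gf}\eta_f^j$. So for any polynomial $q(r,\eta)$, integration by parts gives
\[
I(\eta_f^j\,q,\varphi)=\sum_g(A^{-1})_{fg}\,I\Bigl(q,\frac{\partial\varphi}{\partial w_g^j}\Bigr).
\]
By induction, we may assume that $k=0$. Then $p$ is bounded on $(0,R]^m$, and the inequality $Q\geq\sum_f|w_f|^2/2t_f$ gives $\int e^{-Q}d\mu\leq(2\pi)^{d|\tau|}$.
\end{proof}

\subsection{Smooth extension and finiteness.}

\begin{theorem}\label{extension}
For every polynomial form $\Theta$ and every $\Phi\in\Omega_c^*(V)$, the form $\omega(\Theta,\Phi)$ extends to a smooth form on $B\times X$, and $\int_B\omega(\Theta,\Phi)$ extends to a smooth form on $X$. Both extensions depend continuously on $\Phi$ in the $C^\infty$ topology. In particular, the same holds with $X_L$ in place of $X$.
\end{theorem}

\begin{proof}
Work in a chart, with the notation of Section \ref{family}. Use \eqref{sector} and \eqref{poly} to eliminate $t_e$, $y_e$ and their differentials from $\Theta$, and to eliminate $d\bar w_f$ from $\Phi$. Then $e^{-Q}\Theta\wedge\Phi$ becomes a finite sum of terms
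\[
p(r,\eta)\,\varphi(b,w)\,e^{-Q}\times\bigl(\text{a product of components of }db,\ d\bar b,\ dr,\ dw,\ d\eta\bigr).
\]
Here $\varphi$ is a coefficient of $\Phi$ in the coordinates $(b,w)$, and the polynomials $p$ do not depend on $\Phi$. A term survives the fiber integration only if it contains all the components of $dw$ and $d\eta$. On a fiber, the product of these components is a constant multiple of $d\mu$. Thus every coefficient of $\omega(\Theta,\Phi)$ is a finite sum of integrals $I(p,\varphi)$.

By Lemma \ref{closed} and induction, any derivative of $I(p,\varphi)$ in $b,\bar b,r$ is a finite sum of integrals $I(p',D\varphi)$. The $p'$ are polynomials, the $D$ are differential operators with polynomial coefficients, and neither depends on $\varphi$. Now apply Lemma \ref{bounded}. Given a derivative $\partial^\alpha$, a number $R>0$ and a compact set $K\subset V$, we find $C$ and $l$ such that the coefficients satisfy
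\begin{equation}\label{estimate}
|\partial^\alpha\omega(\Theta,\Phi)|\leq C\|\Phi\|_{C^l}\qquad\text{on }B\times(0,R]^m
\end{equation}
for all $\Phi$ supported in $K$.

The set $B\times(0,R]^m$ is convex, so every derivative is Lipschitz on it and extends continuously to $B\times[0,R]^m$. Since $R$ is arbitrary, $\omega(\Theta,\Phi)$ extends smoothly to the whole chart. The charts cover $B\times X$ by Proposition \ref{charts}. The extensions agree on overlaps, because they agree on a dense set. The estimates \eqref{estimate} give continuity in $\Phi$.

Finally, the extension vanishes for $b$ outside the projection of $K$, which is compact. So integration over $B$ preserves both smoothness and the estimates.
\end{proof}

\begin{corollary}\label{finite}
The limits $W_0^L(\Phi)$ and $W_0^{+\infty}(\Phi)$ exist. There is a polynomial form $\Theta'_\Gamma$ such that
\[
W_0^L(\Phi)=\int_{X_L}\int_B\omega(\Theta_\Gamma,\Phi),\qquad
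W_0^{+\infty}(\Phi)=\int_{X_1}\int_B\omega(\Theta'_\Gamma,\Phi'),
\]
where $\Phi'=e^{\sum_e|x_e|^2/2}\Phi$. Both limits are distributions on $V$, and $W_0^L\to W_0^{+\infty}$ as distributions when $L\to+\infty$.
\end{corollary}

\begin{proof}
By Theorem \ref{extension}, the form $\int_B\omega(\Theta_\Gamma,\Phi)$ is smooth on the compact set $X_L$. The complement of $(0,L]^m$ in $X_L$ lies in the boundary of $X$, so it has measure zero. Proposition \ref{schwinger} and dominated convergence give the formula for $W_0^L$.

Next substitute $t_e=s_e/(1-s_e)$, with $0<s_e<1$. This preserves the orientation. Let $y'_e$ and $Q'$ be defined from $s$ in the way that $y_e$ and $Q$ are defined from $t$. Since $1/t_e=1/s_e-1$, we have
\[
y_e=(1-s_e)\,y'_e,\qquad Q=Q'-\tfrac12\sum_e|x_e|^2 .
\]
Hence $e^{-Q}\Theta_\Gamma\wedge\Phi=e^{-Q'}\Theta'_\Gamma\wedge\Phi'$, where $\Theta'_\Gamma$ is a polynomial form in $s$ and $y'$. By Proposition \ref{schwinger},
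\[
W_\varepsilon^L(\Phi)=\int_{\left[\frac{\varepsilon}{1+\varepsilon},\frac{L}{1+L}\right]^m}\int_B\omega(\Theta'_\Gamma,\Phi').
\]
By Theorem \ref{extension} again, $\int_B\omega(\Theta'_\Gamma,\Phi')$ is smooth on the compact set $X_1$. The boxes above exhaust $(0,1)^m$. By dominated convergence, the joint limit exists, is given by the stated formula, and equals $\lim_{L\to+\infty}W_0^L(\Phi)$.

Finally, $\Phi\mapsto\Phi'$ is continuous on $\Omega_c^*(V)$, and integration over $X_L$ or $X_1$ is continuous on $\Omega^*(X)$. The continuity in Theorem \ref{extension} therefore shows that $W_0^L$ and $W_0^{+\infty}$ are distributions.
\end{proof}

\begin{remark}
The proof also shows that both distributions have order at most $m+\sum_{e,j}n_e^j$. For $W_0^L$, this bound is stated without proof in \cite{W}. Indeed, in the expansion of $\Theta_\Gamma\wedge\Phi$ or $\Theta'_\Gamma\wedge\Phi'$, each undifferentiated $y_e^j$ contributes one factor of $\eta$. A differential $dy_e^j$ or $d\bar w_f^j$ contributes a factor of $\eta$ only together with some $dr_i$, and this can happen at most $m$ times. So the polynomials $p$ have degree at most $m+\sum_{e,j}n_e^j$ in $\eta$, and Lemma \ref{bounded} gives the claim.
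\end{remark}

\end{document}
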